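\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[A short solution of the affine Specht problem]
{A short solution of Specht's problem for affine algebras over
commutative Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Belov's theorem that a free associative
algebra of finite rank over a commutative Noetherian ring satisfies the
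ascending chain condition on T-ideals. Polynomials are evaluated on
triangular matrices with generic matrices along the diagonal. On the
polynomials that matter for the induction, the substitutions
$x_i\mapsto x_i+\sum a[b,x_i]$, where $a$ and $b$ have scalar diagonal
entries, act as multiplication by explicit scalars. There are enough of
these scalars to finish with the Artin--Rees lemma. The argument is the
same in all characteristics, and finite base fields need no separate
treatment.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Throughout, $C$ is a commutative Noetherian ring with $1$, algebras are
associative $C$-algebras, and $\otimes$ means $\otimes_C$. An algebra is
\textbf{affine} if it is finitely generated. We write
$F=C\{x_1,\dots,x_\ell\}$ for the free algebra with $1$ of finite rank
$\ell\ge1$, and $F^+$ for its ideal of polynomials without constant
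term. A \textbf{T-ideal} of $F$ is an ideal stable under all
substitutions $x_i\mapsto u_i\in F^+$. This covers the usual T-ideals of
the free algebra both with and without $1$. A T-ideal is
\textbf{finitely based} if finitely many polynomials generate it as a
T-ideal.

Our aim is a short proof that every T-ideal of $F$ is finitely based
(Theorem~\ref{main}), so that every affine algebra satisfies the ACC on
T-ideals (Corollary~\ref{affine}). Nothing is assumed about the
coefficients of the polynomials in the T-ideal. This is the affine case
of Specht's problem. Kemer settled it over fields of characteristic~$0$
\cite{Ke1} and over infinite fields \cite{Ke2}. The general theorem is
due to Belov \cite{Be2}, and is the main result of Belov-Kanel, Rowen
and Vishne \cite{BRV1}. These two papers contain the only proofs in this
generality that we know. In infinite rank the statement is false
\cite{Be1}. See \cite{D} for a recent survey.

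The common difficulty is to make a Noetherian commutative ring act on a
large enough part of a given T-ideal. Kemer does this by producing
polynomials with many alternating sets of variables; \cite{AKK} gives a
streamlined account in characteristic~$0$. In \cite{BRV1} one analyzes
the full quiver of a Zariski closed algebra, with its Frobenius gluing,
and modifies a quasi-linear polynomial by four stages of ``hiking''. A
further argument passes from fields to rings. The later paper
\cite{BRV2} takes the theorem as input for its proof of
representability.

We use neither Kemer polynomials nor quivers, and we work over a
Noetherian domain from the start. Classical results reduce the problem
to the algebras $F/P_{n_0}\cdots P_{n_s}$, where $P_m$ is the ideal of
identities of generic $m\times m$ matrices. By induction on
$(n_0,\dots,n_s)$, only those polynomials $f$ remain whose values on the
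corresponding triangular matrices lie in the upper right corner. For
them we have the formula (Lemma~\ref{subst})
\begin{equation}\label{intro}
 f\bigl(Y_1+[b,Y_1],\dots,Y_\ell+[b,Y_\ell]\bigr)
 =\prod_{j=1}^s(1+b_{j-1}-b_j)\cdot f(Y_1,\dots,Y_\ell)
\end{equation}
whenever the diagonal entries $b_0,\dots,b_s$ of $b$ are scalars.
Lemma~\ref{integral} shows that every $b_j$ is integral over the ring
generated by $b_0$ and products of this kind. If all the $n_j$ equal
$1$, this already completes the inductive step. In general, in order to
have enough elements $b$, we invert one central polynomial for each
matrix size. A linear recurrence then removes these inverses one at a
time (Theorem~\ref{absorb}). The cost is a single non-nilpotent
denominator, which the Artin--Rees lemma disposes of in
Theorem~\ref{products}.

Several ideas are borrowed. The triangular representation is Lewin's
\cite{Le}, and the passage to a ring of characteristic coefficients is
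the method of Razmyslov and Schelter. Commutators with central
polynomials, and an induction on matrix sizes starting from the largest,
appear in the hiking procedure of \cite{BRV1}, which builds on
\cite{Be2}. Our reduction to domains is also the one in \cite{BRV1}.
Krasilnikov \cite{Kr} reduced the finite basis problem for triangular
matrices in characteristic~$0$ to modules over symmetric polynomials,
and Grishin \cite{Gr} used substitutions to the same end for T-spaces.
Feigin, Kanel-Belov and Khoroshkin \cite{FKK} combine multiplications
that are available up to a fixed factor with the Artin--Rees lemma, for
modules over Lie algebras of vector fields in characteristic~$0$. What
we add is the use of \eqref{intro} together with Lemmas~\ref{integral}
and~\ref{inverse}. Because of them we never separate a polynomial into
homogeneous components, which is the step that fails over a finite
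field.

\section{Preliminary material}\label{prelim}

The T-ideals are the submodules of $F$ over the ring of operators
generated by the left and right multiplications and the substitutions.
A subquotient of $F$ is \textbf{T-Noetherian} if it is a Noetherian
module over this ring. As for any modules, this property passes to
submodules, quotients and extensions.

\subsection{Classical results}

We call an algebra \textbf{PI of degree $d$} if it satisfies a
multilinear identity of degree $d$ with integer coefficients, one of
which is $1$. For example, $m\times m$ matrices over a commutative ring
satisfy the standard identity $\St_{m^2+1}$. Besides textbook
commutative algebra, we use the following five theorems, all of which
also enter the earlier proofs. The first four can be found in \cite{Ro}.

\begin{enumerate}
\item[(A)] (Amitsur) An algebra over a field which satisfies a nonzero
polynomial identity satisfies a power of a standard identity.

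\item[(P)] (Kaplansky, Posner) A prime algebra which is PI of degree $d$
embeds in $\M_n(L)$, for some $n\le d/2$ and some field $L$ that is a
$C$-algebra, in such a way that it spans $\M_n(L)$ over $L$.

\item[(R)] (Razmyslov) For each $m\ge1$ there is a multilinear
polynomial $h_m$ over $\Z$, alternating in its first $m^2$ variables,
whose values on $m\times m$ matrices over any commutative ring are
scalar, and which is not an identity of $\M_m(L)$ for any field $L$.

\item[(S)] (Shirshov) Let a PI algebra of degree $d$ be generated by
finitely many elements over a central subring $Z$. If all words of
length at most $d$ in these elements are integral over $Z$, then the
algebra is a finite $Z$-module.

\item[(B)] (Razmyslov, Kemer, Braun \cite{Br}; see also \cite{KR}) In an
affine PI algebra over a commutative Noetherian ring, the intersection
of the prime ideals is nilpotent.
\end{enumerate}

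\subsection{Generic matrices}

\emph{From here to the end of \S\ref{secproducts}, $C$ is a Noetherian
domain.}

Let $\rho_m\colon F\to\M_m(C[\xi])$ send $x_1,\dots,x_\ell$ to generic
matrices, let $G_m$ be its image, and let $P_m$ be its kernel. Put
$P_0=F$. Thus $P_m$ consists of the polynomials vanishing on $\M_m(S)$
for every commutative algebra $S$. It is a T-ideal, and
$P_m\subseteq P_{m-1}$. Its elements also vanish on $S\otimes G_m$, as
one sees by writing $S$ as a quotient of a polynomial ring over $C$.

The $C$-module $G_m$ is free, with a basis containing $1$. For $C=\Z$ or
$\mathbb F_p$ this holds because its homogeneous components are finitely
generated and torsion-free. The general case follows by base change,
since the domain $C$ is flat over its prime ring.

\begin{lem}\label{trace}
For each $m\ge1$ there are an affine algebra $Z_m\subseteq C[\xi]$, such
that $\hat G_m:=Z_mG_m$ is a finite $Z_m$-module, and an ideal $\fc_m$
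of $Z_m$, with the following properties:
\begin{enumerate}
\item[(i)] $\fc_m\subseteq\rho_m(P_{m-1})$;
\item[(ii)] some power of $\rho_m(P_{m-1})$ lies in $\fc_m\hat G_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in G_m$ let $L_a$ be left multiplication by $a$ on
$\M_m(C[\xi])$, a free $C[\xi]$-module of rank $m^2$. Let $Z'$ be
generated by the coefficients of the polynomials $\det(\lambda-L_a)$,
where $a$ runs over the words of length at most $m^2+1$ in the generic
matrices. These words are integral over $Z'$, so $\hat G_m=Z'G_m$ is a
finite $Z'$-module by (S). Let $Z_m$ be the algebra of scalar matrices
in $\hat G_m$. It is finite over $Z'$, hence affine.

Let $\fc_m\subseteq Z_m$ be the $C$-span of the values of $h_m$ on
$G_m$. Alternation gives
\[
 \det(\lambda-L_a)\,h_m(u_1,\dots,u_{m^2};v)
 =h_m\bigl((\lambda-a)u_1,\dots,(\lambda-a)u_{m^2};v\bigr),
\]
where $v$ stands for the remaining arguments. Comparing coefficients, we
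get $Z'\fc_m\subseteq\fc_m$. So $\fc_m$ is also the span of the values
of $h_m$ on $\hat G_m$, and is therefore an ideal of $Z_m$.

By alternation, $h_m$ vanishes on matrices of size less than $m$, which
proves (i). By (P), any prime quotient of $\hat G_m/\fc_m\hat G_m$ spans
some $\M_n(L)$. This matrix algebra satisfies $h_m$, so $n<m$, and
$P_{m-1}$ maps to zero in it. Since $\hat G_m/\fc_m\hat G_m$ is
Noetherian, the intersection of its primes is nilpotent, which
proves~(ii).
\end{proof}

\subsection{Multipliers}

Let $T$ be a commutative algebra and $s\ge0$. We write elements of
$T^{s+1}$ as $c=(c_0,\dots,c_s)$.

\begin{defn}
A \textbf{multiplier} of a subalgebra $H\subseteq T^{s+1}$ (with $1$) is
an element
\begin{equation}\label{mult}
 \mu=c_0\prod_{j=1}^s\psi_j,\qquad
 \psi_j=1+\sum_\nu a_{\nu,j-1}\,(b_{\nu,j-1}-b_{\nu,j}),
\end{equation}
formed from finitely many $c,a_\nu,b_\nu\in H$. We write $R(H)$ for the
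$C$-span of the multipliers of $H$.
\end{defn}

\begin{lem}\label{integral}
If $H$ is affine, then $R(H)$ is a Noetherian subalgebra of $T$, and the
algebra generated by all coordinates of elements of $H$ is a finite
$R(H)$-module.
\end{lem}

\begin{proof}
The factor $\psi_j$ is the image of
$\psi=1+\sum(a_\nu b_\nu\otimes1-a_\nu\otimes b_\nu)$ under the
homomorphism $H\otimes H\to T$, $a\otimes b\mapsto a_{j-1}b_j$. The
tensors $\psi$ of this form are exactly those which the multiplication
map $H\otimes H\to H$ sends to $1$. They are closed under products, so
$R(H)$ is a subalgebra.

Let $c\in H$ and put $\delta_j=c_{j-1}-c_j$. Taking
$\psi=p(c\otimes1-1\otimes c)$ shows that
\[
 p(\delta_1)\cdots p(\delta_s)\in R(H)
 \qquad\text{for all $p\in\Z[t]$ with $p(0)=1$.}
\]
Define $p_1=1+t$ and $p_{k+1}=1+tp_1\cdots p_k$. These are monic and
nonconstant, with constant term $1$, and no two of them have a common
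root in any field. We claim that indeterminates $t_1,\dots,t_s$ are
integral over the ring generated by
\[
 \pi_k=p_k(t_1)\cdots p_k(t_s),\qquad 1\le k\le s.
\]
If not, some valuation ring $\mathcal O$ of $\mathbb Q(t_1,\dots,t_s)$
contains all the $\pi_k$ but at most $s-1$ of the $t_j$. For each
$t_j\in\mathcal O$, at most one of the $p_k(t_j)$ is a nonunit. So we
can choose $k\le s$ such that $p_k(t_j)$ is a unit for all
$t_j\in\mathcal O$. The remaining factors of $\pi_k$ have negative
value, and there is at least one. Hence $\pi_k\notin\mathcal O$, a
contradiction.

Specializing $t_j\mapsto\delta_j$, we see that the $\delta_j$ are
integral over $R(H)$. Since $c_0\in R(H)$, so are all the $c_j$. The
algebra generated by the coordinates is affine, hence finite over
$R(H)$. By the Artin--Tate lemma $R(H)$ is affine, and so Noetherian.
\end{proof}

\section{The triangular representation}\label{sectri}

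Fix a sequence $\bn=(n_0,\dots,n_s)$ of positive integers, and put
\begin{gather*}
 P_\bn=P_{n_0}\cdots P_{n_s},\qquad
 T=Z_{n_0}\otimes\dots\otimes Z_{n_s},\\
 \Lambda=(\hat G_{n_0}\otimes\dots\otimes\hat G_{n_s})[\eta]/(\eta)^{s+1}.
\end{gather*}
Here $\eta$ is a set of central indeterminates $\eta_{ij}$, with
$1\le i\le\ell$ and $1\le j\le s$. Thus $T$ is a commutative affine
algebra, and $\Lambda$ is a $T$-algebra which is a finite $T$-module. We
write $u^{(j)}$ for an element $u$ placed in the $j$-th tensor factor.
Define matrices over $\Lambda$, with rows and columns numbered
$0,\dots,s$, by
\[
 X_i=\sum_{j=0}^s\rho_{n_j}(x_i)^{(j)}e_{jj}
     +\sum_{j=1}^s\eta_{ij}\,e_{j-1,j}.
\]
For $f\in F$, let $\Delta f\in\Lambda$ be the \textbf{corner entry}
$f(X)_{0s}$ of $f(X)=f(X_1,\dots,X_\ell)$.

The first lemma is a form of Lewin's theorem \cite{Le}. We include a
proof because $C$ need not be a field.

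\begin{lem}\label{lewin}
If the top row of $f(X)$ is zero, then $f\in P_\bn$.
\end{lem}

\begin{proof}
The map $\bigotimes G_{n_j}\to\bigotimes\M_{n_j}(C[\xi])$ is injective,
all the factors being free $C$-modules, and it factors through
$\bigotimes\hat G_{n_j}$. The entries of $f(X)$ have degree at most $s$
in $\eta$. So we may compute in $(\bigotimes G_{n_j})[\eta]$.

The entry $(0,0)$ gives $f\in P_{n_0}$, which settles the case $s=0$.
Let $s>0$. Write $\bar u=\rho_{n_0}(u)$, and choose a basis
$(\epsilon_\alpha)$ of $G_{n_0}$ and a $C$-linear section
$\tau\colon G_{n_0}\to F$ with $\tau(1)=1$. Define linear maps
$\partial_i\colon F\to G_{n_0}\otimes F$ on words by
$\partial_iw=\sum_{w=ux_iv}\bar u\otimes v$, and write
$\partial_if=\sum_\alpha\epsilon_\alpha\otimes f_{\alpha i}$. Let $X'$
be obtained from $X$ by deleting row and column $0$. Then
\[
 f(X)_{0j}=\sum_{\alpha,i}\epsilon_\alpha^{(0)}\,\eta_{i1}\,
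 f_{\alpha i}(X')_{1j}\qquad(1\le j\le s).
\]
Hence each $f_{\alpha i}(X')$ has zero top row, and
$f_{\alpha i}\in P_{n_1}\cdots P_{n_s}$ by induction.

For every word $w$ we have the telescoping sum
\[
 w-\tau(\bar w)=\sum_i\sum_{w=ux_iv}
 \bigl(\tau(\bar u)x_i-\tau(\bar u\bar x_i)\bigr)v.
\]
Since $\bar f=0$, it follows that
$f=\sum_{\alpha,i}\bigl(\tau(\epsilon_\alpha)x_i
-\tau(\epsilon_\alpha\bar x_i)\bigr)f_{\alpha i}$, and each bracket lies
in $P_{n_0}$.
\end{proof}

\begin{rem}\label{zero}
If $U_0,\dots,U_s$ are upper triangular matrices of size $s+1$ over any
ring, and $(U_j)_{jj}=0$ for all $j$, then $U_0\cdots U_s=0$. Indeed, by
induction on $j$, the columns $0,\dots,j$ of $U_0\cdots U_j$ vanish.
\end{rem}

The induction hypothesis will be applied to the T-ideals
\[
 Q_{j,r}=P_{n_0}\cdots P_{n_{j-1}}\,(P_{n_j-1})^r\,
 P_{n_{j+1}}\cdots P_{n_s}\qquad(0\le j\le s,\ r\ge0).
\]
Empty products equal $F$, so $Q_{j,0}$ is $P_\bn$ with one factor
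omitted. Put
\[
 J=\bigcap_{j=0}^sQ_{j,0},\qquad \fa_j=\fc_{n_j}^{(j)}\,T.
\]

\begin{lem}\label{boundary}
For all $j$ and $k$ there is $r$ such that
$\Delta Q_{j,r}\subseteq\fa_j^k\Lambda$.
\end{lem}

\begin{proof}
By Lemma~\ref{trace}(ii), choose $r$ with
$\rho_{n_j}(P_{n_j-1})^r\subseteq\fc_{n_j}^k\hat G_{n_j}$. Then apply
Remark~\ref{zero} over the ring $\Lambda/\fa_j^k\Lambda$.
\end{proof}

\section{Evaluations of polynomials on triangular matrices}\label{seceval}

In this section $S$ is a commutative $T$-algebra and
$\Lambda_S=S\otimes_T\Lambda$. Let $B$ be the $S$-algebra of upper
triangular matrices over $\Lambda_S$ whose $(j,j)$ entry lies in the
$S$-span of $G_{n_j}^{(j)}$, for each $j$. We regard the $X_i$ as
elements of $B$. If $f\in P_{n_j}$, then $f(Y)_{jj}=0$ for all
$Y\in B^\ell$, because $f$ vanishes on $S\otimes G_{n_j}$.

We say that $c\in B$ has \textbf{scalar diagonal} $(c_0,\dots,c_s)$ if
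$c_{jj}=c_j\cdot1$ for all $j$, where the $c_j$ belong to $S$ (or to
$T$).

\subsection{Substitutions that act as scalars}

\begin{lem}\label{subst}
Let $f\in J$ and $Y\in B^\ell$.
\begin{enumerate}
\item[(i)] All entries of $f(Y)$ outside the corner $(0,s)$ are zero.
\item[(ii)] Let $c,a_\nu,b_\nu\in B$ have scalar diagonals, and let
$\mu$ be the multiplier \eqref{mult} formed from these diagonals. Put
$Y_i'=Y_i+\sum_\nu a_\nu[b_\nu,Y_i]$. Then
\[
 c\,u\,f(Y')=\mu\,u\,f(Y)\qquad\text{for all }u\in B.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expand $f(Y)$ by matrix multiplication as a sum over weakly
increasing sequences of indices. For a nonempty set
$\Sigma\subseteq\{0,\dots,s\}$, let $f_\Sigma(Y)$ be the contribution of
the sequences whose set of values is $\Sigma$. The value of $f$ on the
principal submatrices indexed by $\Sigma$ is
$\sum_{\Sigma'\subseteq\Sigma}f_{\Sigma'}(Y)$. If $\Sigma$ is a proper
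subset, this value is zero by Remark~\ref{zero}, because
$f\in\prod_{j\in\Sigma}P_{n_j}$. By induction on $|\Sigma|$, we get
$f_\Sigma(Y)=0$ for all proper $\Sigma$. So $f(Y)$ is the sum over the
sequences that visit every index, which proves (i).

Such a sequence takes each step $j-1\to j$ exactly once and otherwise
stays in place. Hence $f(Y)$ depends only on the diagonal and
superdiagonal entries of $Y$, and for each $j$ it is $S$-linear in the
tuple $((Y_i)_{j-1,j})_{i\le\ell}$.

(ii) The commutators $[b_\nu,Y_i]$ have zero diagonal, so $Y_i'$ and
$Y_i$ have the same diagonal. On the superdiagonal,
\[
 (Y_i')_{j-1,j}=\psi_j\,(Y_i)_{j-1,j}
 +v_j\,(Y_i)_{jj}-(Y_i)_{j-1,j-1}\,v_j,
\]
where $v_j=\sum_\nu a_{\nu,j-1}(b_\nu)_{j-1,j}$ does not depend on $i$.
Put $v=\sum v_je_{j-1,j}$, and let $Y_i''$ be $Y_i$ with its $(j-1,j)$
entry multiplied by $\psi_j$, for each $j$. Then $Y_i'$ agrees with
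$(1+v)Y_i''(1+v)^{-1}$ on the diagonal and the superdiagonal. Therefore
\[
 f(Y')=(1+v)f(Y'')(1+v)^{-1}=f(Y'')=\psi_1\cdots\psi_s\,f(Y),
\]
where the middle equality follows from (i). Finally, $uf(Y')$ is
supported in the corner, so $c$ multiplies it by $c_0$.
\end{proof}

\subsection{Removing an inverse}

A \textbf{generalized polynomial} of degree at most $d$ is a function
$B\to B$ which is a sum of terms $y\mapsto u_0yu_1\cdots yu_k$, with
$0\le k\le d$ and $u_0,\dots,u_k\in B$. The element $w$ below is the
Drazin inverse of $z$ \cite{Dr}.

\begin{lem}\label{inverse}
Let $z\in B$ have a scalar diagonal, each entry of which is zero or a
unit of $S$. There is $w\in B$, whose scalar diagonal is obtained by
inverting these units and keeping the zeros, with the following
property.

Let $R'\subseteq S$ be a Noetherian subring over which the diagonal
entries of $z$ are integral, let $\fq$ be a minimal prime of $R'$, and
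let $d\ge0$. Then there are $\beta\in R'\setminus\fq$ and finitely many
$\alpha_\nu\in R'$ such that
\begin{equation}\label{recur}
 \beta\,p(w)=\sum_{\nu\ge1}\alpha_\nu\,p(z^\nu)
\end{equation}
for every generalized polynomial $p$ of degree at most $d$.
\end{lem}

\begin{proof}
Let $(\lambda_0,\dots,\lambda_s)$ be the diagonal of $z$. By
Remark~\ref{zero}, $\prod_j(z-\lambda_j)=0$. Thus $z$ is integral over
$R'$, and $z^{s+1}\chi(z)=0$, where
$\chi(t)=\prod_{\lambda_j\ne0}(t-\lambda_j)$. As $\chi(0)$ is a unit,
the Chinese remainder theorem gives $\phi\in S[t]$ with
\[
 \phi\equiv0\pmod{t^{s+1}},\qquad t\phi\equiv1\pmod{\chi}.
\]
Then $w=\phi(z)$ has the required diagonal, and $e=zw$ is idempotent. In
the commutative $S$-algebra $D=eS[z]$, the element $\zeta=ez$ has
inverse $w$, and $\zeta^\nu=z^\nu$ for $\nu>s$.

Taking tensor powers over $S$, with $D^{\otimes0}=S$, put
\[
 E=\prod_{k=0}^dD^{\otimes k},\qquad
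 \omega=(1,\zeta,\zeta\otimes\zeta,\dots,\zeta^{\otimes d})\in E.
\]
Then $\omega$ is a unit of the commutative ring $E$, and is integral
over $R'$. Since $R'_\fq$ is Artinian, the subring $R'_\fq[\omega]$ of
$E_\fq$ has finite length. Multiplication by $\omega^{s+2}$ is injective
on it, hence surjective, so $1\in\omega^{s+2}R'_\fq[\omega]$. Dividing
by $\omega$ and clearing denominators gives a relation
\[
 \beta\,\omega^{-1}=\sum_{\nu>s}\alpha_\nu\,\omega^\nu
\]
in $E$, with $\beta\in R'\setminus\fq$ and $\alpha_\nu\in R'$.

Each term of $p$ defines an $S$-linear map
$y_1\otimes\dots\otimes y_k\mapsto u_0y_1u_1\cdots y_ku_k$ on
$D^{\otimes k}$. Their sum is an $S$-linear map $E\to B$ which sends
$\omega^\nu$ to $p(\zeta^\nu)$ for all $\nu\in\Z$. Applying it to the
relation yields \eqref{recur}.
\end{proof}

\subsection{Absorbing multipliers inside a T-ideal}

Let $m_1>\dots>m_q$ be the distinct entries of $\bn$. For
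$t\in Z_{m_k}$, let $[t]_k\in T^{s+1}$ have $j$-th coordinate $t^{(j)}$
if $n_j=m_k$, and $0$ otherwise. Put
\[
 H=[Z_{m_1}]_1+\dots+[Z_{m_q}]_q,\qquad R=R(H).
\]
The algebra $H$ is a homomorphic image of $\prod_kZ_{m_k}$, so it is
affine, and its coordinates generate $T$. By Lemma~\ref{integral},
\emph{$R$ is Noetherian and $T$ is a finite $R$-module.}

\begin{thm}[Absorption Theorem]\label{absorb}
Suppose that $S\ne0$, and that there are $g_k\in\fc_{m_k}$
$(1\le k\le q)$ such that $g_k^{(j)}$ is invertible in $S$ whenever
$n_j=m_k$. Let $I$ be the T-ideal generated by a finite set
$\mathcal F\subseteq J$. Then there is $\beta\in R$, not nilpotent in
$S$, such that for all $f\in\mathcal F$ the inclusion
\[
 \beta R\,\Delta f\subseteq\Delta I
\]
holds for the images in $\Lambda_S$.
\end{thm}

\begin{proof}
{\it Step 1. Elements with prescribed diagonal.} We construct
$z_k,w_k\in B$, for $k=1,\dots,q$ in turn, such that $z_k$ has diagonal
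$[g_k]_k$ and $z_kw_k$ has diagonal $[1]_k$. Given $t\in\fc_{m_k}$,
Lemma~\ref{trace}(i) provides $u\in P_{m_k-1}$ with $\rho_{m_k}(u)=t$.
Put
\[
 \theta_k(t)=(1-z_1w_1-\dots-z_{k-1}w_{k-1})\,u(X).
\]
The $(j,j)$ entry of the first factor is $0$ if $n_j>m_k$, and $1$
otherwise. That of $u(X)$ is $t^{(j)}$ if $n_j=m_k$, and $0$ if
$n_j<m_k$. So $\theta_k(t)$ has scalar diagonal $[t]_k$. Let
$z_k=\theta_k(g_k)$, and let $w_k$ be the element attached to $z_k$ by
Lemma~\ref{inverse}.

Let $A$ be the image of $F$ in $B$. For $0\le k\le q$, let $A_k(d)$ be
the $C$-span of all products of elements of $A$ and at most $d$ factors
from $\{w_1,\dots,w_k\}$, in any order. By induction on $k$, every
$\theta_k(t)$ lies in $A_{k-1}(k-1)$, and in particular so does $z_k$.
For arbitrary $t\in Z_{m_k}$ we have $tg_k\in\fc_{m_k}$, and
$\theta_k(tg_k)w_k$ has diagonal $[t]_k$. Hence every element of $H$ is
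the diagonal of an element of $A_q(q)$.

\smallskip
{\it Step 2. Absorption with the help of the $w_k$.} Let $V_k(d)$ be the
$C$-span of the elements
\[
 u\,f(Y),\qquad f\in\mathcal F,\quad u\in A_k(d),\quad
 Y_i\in A_k(d)\,X_i\,A_k(d),
\]
where the last product denotes a set of sums. These modules increase
with $d$. By Lemma~\ref{subst}(ii), if a multiplier $\mu$ is formed from
scalar diagonals of elements of $A_k(e)$, then
\begin{equation}\label{shift}
 \mu\,V_k(d)\subseteq V_k(d+2e).
\end{equation}
Since $f(X)\in V_q(0)$ for $f\in\mathcal F$, Step 1 gives
\begin{equation}\label{top}
 R\,f(X)\subseteq V_q(2q).
\end{equation}
At the other end $A_0(d)=A$. As $I$ is a T-ideal, it follows that
\begin{equation}\label{bottom}
 V_0(d)\subseteq\{f(X):f\in I\}\qquad\text{for all }d.
\end{equation}

\smallskip
{\it Step 3. Removing the $w_k$.} Let $H_k\subseteq H$ be the subalgebra
generated by $[g_1]_1,\dots,[g_k]_k$, and let $R_k$ be the image of
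$R(H_k)$ in $S$. By Lemma~\ref{integral}, $R_k$ is Noetherian and the
diagonal entries of $z_k$ are integral over it. Each element of $H_k$ is
the diagonal of a polynomial in $z_1,\dots,z_k$, and such a polynomial
lies in some $A_{k-1}(e)$. So \eqref{shift} shows that
\begin{equation}\label{lower}
 \text{for each $\alpha\in R_k$ and each $d$ there is $d'$ with }
 \alpha V_{k-1}(d)\subseteq V_{k-1}(d').
\end{equation}
We have $0\ne R_1\subseteq\dots\subseteq R_q$, and every minimal prime
of a subring is the contraction of a minimal prime of the larger ring.
So we can choose minimal primes $\fq_k$ of $R_k$ with
$\fq_{k+1}\cap R_k=\fq_k$.

We claim that for every $k\ge1$ and every $d$ there are
$\beta_k\in R_k\setminus\fq_k$ and $d'$ such that
\begin{equation}\label{descent}
 \beta_kV_k(d)\subseteq V_{k-1}(d').
\end{equation}
Take $\beta_k$ and the $\alpha_\nu$ from Lemma~\ref{inverse}, applied to
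$z_k$, $R_k$, $\fq_k$ and the degree bound
$d+2d\max_{f\in\mathcal F}\deg f$. Consider a spanning element $uf(Y)$
of $V_k(d)$. Write out $u$ and the $Y_i$ as in the definitions, and
replace each factor $w_k$ by a variable $y$. We obtain a generalized
polynomial $p$ within the degree bound, with $p(w_k)=uf(Y)$. Only
finitely many exponents $\nu$ occur in \eqref{recur}, and
$z_k\in A_{k-1}(k-1)$. So all the $p(z_k^\nu)$ lie in $V_{k-1}(d'')$,
for some $d''$ independent of $uf(Y)$. Now \eqref{recur} and
\eqref{lower} give \eqref{descent}.

Apply \eqref{descent} for $k=q,q-1,\dots,1$, starting from $d=2q$. The
product $\beta_1\cdots\beta_q$ carries $V_q(2q)$ into some $V_0(d)$. It
lies in $R_q\setminus\fq_q$, so it is not nilpotent. Let
$\beta\in R(H_q)\subseteq R$ be a preimage of this product. The theorem
follows from \eqref{top} and \eqref{bottom} on taking corner entries.
\end{proof}

\section{Solution of Specht's problem modulo products of matrix
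T-ideals}\label{secproducts}

\begin{thm}\label{products}
If $C$ is a Noetherian domain, then $F/P_\bn$ is T-Noetherian for every
finite sequence $\bn$ of positive integers.
\end{thm}

\begin{proof}
Call one sequence smaller than another if, at the largest integer whose
multiplicities in the two differ, the first has the smaller
multiplicity. This order is well-founded, and we use it for induction.
The empty sequence gives $F/F=0$.

Let $\bn=(n_0,\dots,n_s)$. Each $Q_{j,r}$ is the product attached to a
smaller sequence, since $n_j$ has been deleted or replaced by smaller
entries. So $F/Q_{j,r}$ is T-Noetherian, and hence so is $F/J$. If $Q$
is $J$ or one of the $Q_{j,r}$, then every T-ideal $I$ can therefore be
written as
\begin{equation}\label{split}
 I=I_1+(I\cap Q),\qquad I_1\text{ finitely based.}
\end{equation}

Call a $T$-submodule $N\subseteq\Lambda$ \textbf{good} if every T-ideal
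$I\subseteq J$ contains a finitely based T-ideal $I'$ such that
$\Delta I\subseteq\Delta I'+N$. It suffices to prove that $0$ is good.
Indeed, $J\cap\ker\Delta\subseteq P_\bn$ by Lemmas~\ref{subst}(i)
and~\ref{lewin}. So every T-ideal inside $J$ will be finitely based
modulo $P_\bn$, and by \eqref{split} so will every T-ideal.

Suppose that $0$ is not good. Since $\Lambda$ is a Noetherian
$T$-module, there is a submodule $N$ maximal among those that are not
good. Put $M=\Lambda/N$, which is nonzero, and let
$\bar\Delta\colon F\to M$ be induced by $\Delta$. Given a T-ideal
$I\subseteq J$, we shall find finitely based $I_1,I_2\subseteq I$ with
$\bar\Delta I=\bar\Delta(I_1+I_2)$. This contradicts the choice of $N$.

\smallskip
{\it Case 1. Some $\fa_j$ annihilates a nonzero submodule
$L\subseteq M$.} By the Artin--Rees lemma, $L\cap\fa_j^kM=0$ for some
$k$. By Lemma~\ref{boundary}, some $Q=Q_{j,r}$ satisfies
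$\bar\Delta Q\subseteq\fa_j^kM$. Take $I_1$ as in \eqref{split}. By the
maximality of $N$, there is a finitely based $I_2\subseteq I\cap Q$ with
\[
 \bar\Delta(I\cap Q)\subseteq\bar\Delta I_2+L.
\]
Both $\bar\Delta(I\cap Q)$ and $\bar\Delta I_2$ lie in $\fa_j^kM$, which
meets $L$ trivially, so they are equal. Hence
$\bar\Delta I=\bar\Delta(I_1+I_2)$.

\smallskip
{\it Case 2. No $\fa_j$ annihilates a nonzero submodule of $M$.} Then no
$\fa_j$ lies in an associated prime of $M$. Pull these primes back along
the maps $Z_{m_k}\to T$, $t\mapsto t^{(j)}$, for all $j$ with
$n_j=m_k$. We get finitely many primes of $Z_{m_k}$, none containing
$\fc_{m_k}$, and by prime avoidance some $g_k\in\fc_{m_k}$ lies in none
of them. The product $\gamma$ of all the $g_k^{(j)}$ with $n_j=m_k$ is
then a non-zero-divisor on $M$. Put
\[
 S=(T/\Ann_TM)[\gamma^{-1}].
\]
Then $M$ embeds in $S\otimes_TM$, which is a quotient of $\Lambda_S$. In
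particular $S\ne0$.

Now $M$ is a finite module over the Noetherian ring $R$. So the
$R$-submodule $W$ spanned by $\bar\Delta I$ is generated by the image of
a finite set $\mathcal F\subseteq I$. Let $I_1$ be the T-ideal generated
by $\mathcal F$. Theorem~\ref{absorb} gives $\beta\in R$, no power of
which annihilates $M$, such that $\beta W\subseteq\bar\Delta I_1$. By
the Artin--Rees lemma over $R$, there is $k$ with
\[
 W\cap\beta^kM\subseteq\beta W\subseteq\bar\Delta I_1.
\]
Since $\beta^kM$ is a nonzero $T$-submodule of $M$, the maximality of
$N$ gives a finitely based $I_2\subseteq I$ with
$\bar\Delta I\subseteq\bar\Delta I_2+\beta^kM$. Both $\bar\Delta I$ and
$\bar\Delta I_2$ lie in $W$, so
\[
 \bar\Delta I\subseteq\bar\Delta I_2+(W\cap\beta^kM)
 \subseteq\bar\Delta(I_1+I_2).\qedhere
\]
\end{proof}

\section{Solution of Specht's problem over commutative Noetherian rings}

It remains to compare an arbitrary T-ideal with the products $P_\bn$. We
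allow a scalar factor in the comparison, and this also takes care of the
T-ideals whose coefficients generate a proper ideal of $C$.

\begin{lem}\label{contain}
Let $C$ be a Noetherian domain and $I$ a nonzero T-ideal of $F$. Then
$cP_n^k\subseteq I$ for some $n,k\ge1$ and some $0\ne c\in C$.
\end{lem}

\begin{proof}
Multiplying an element of $I$ by $x_1$, we see that the algebra
$F^+/(I\cap F^+)$ satisfies a nonzero identity. It therefore satisfies a
nonzero multilinear identity $f$, possibly in more than $\ell$
variables. Let $K$ be the field of fractions of $C$. By (A), the T-ideal
generated by $f$ in the free $K$-algebra of countable rank without $1$
contains some power $\St_d^e$. As $f$ is multilinear, $\St_d^e$ is a
$K$-linear combination of elements $uf(v_1,v_2,\dots)u'$, where $u,u'$
are words and the $v_i$ are nonempty words. Clearing denominators, we
find $0\ne c\in C$ such that $c\,\St_d^e$ is an identity of
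$F^+/(I\cap F^+)$.

Let $\Gamma$ be the ideal of $F$ generated by the values of $\St_d^e$ on
$F^+$, so that $c\Gamma\subseteq I$. The algebra $F/\Gamma$ satisfies
$\St_d([y_1,y_2],\dots,[y_{2d-1},y_{2d}])^e$, whose nonzero coefficients
are $\pm1$. Multilinearizing, we see that it is PI. By (P), there is $n$
such that the image of $P_n$ lies in every prime ideal of $F/\Gamma$. By
(B), $P_n^k\subseteq\Gamma$ for some $k$.
\end{proof}

\begin{thm}\label{main}
For every commutative Noetherian ring $C$ and every $\ell$, the free
algebra $F=C\{x_1,\dots,x_\ell\}$ satisfies the ACC on T-ideals.
Equivalently, all its T-ideals are finitely based.
\end{thm}

\begin{proof}
By Noetherian induction on the ideals of $C$, we may assume that
$C\ne0$ and that $F/cF=(C/cC)\{x_1,\dots,x_\ell\}$ is T-Noetherian for
every $0\ne c\in C$. If $cc'=0$ with $c,c'\ne0$, then multiplication by
$c$ makes $cF$ a quotient of $F/c'F$. So $cF$ and $F/cF$ are
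T-Noetherian, and hence so is $F$.

Thus we may assume that $C$ is a domain. Let $I$ be a nonzero T-ideal,
and take $cP_n^k\subseteq I$ as in Lemma~\ref{contain}. Multiplication
by $c$ makes $(cF+I)/I$ a quotient of $F/P_n^k$, which is T-Noetherian
by Theorem~\ref{products}. Also $F/(cF+I)$ is T-Noetherian, being a
quotient of $F/cF$. So $F/I$ is T-Noetherian for every nonzero T-ideal
$I$, and every ascending chain of T-ideals stabilizes.
\end{proof}

In an arbitrary algebra $A$, a T-ideal means, as in \cite{BRV1}, the
ideal $\mathcal F(A)$ generated by all values on $A$ of a set
$\mathcal F$ of polynomials, in any number of variables.

\begin{cor}\label{affine}
Every affine algebra over a commutative Noetherian ring satisfies the
ACC on T-ideals.
\end{cor}

\begin{proof}
Write $A$ as a quotient of $F^+$ (of $F$, if one works with algebras
with $1$). In a chain
$\mathcal F_1(A)\subseteq\mathcal F_2(A)\subseteq\cdots$ we may replace
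$\mathcal F_k$ by $\mathcal F_1\cup\dots\cup\mathcal F_k$. The chain is
then the image of an ascending chain of T-ideals of $F$, and
Theorem~\ref{main} applies.
\end{proof}

\end{document}
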